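\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fn}{\mathcal{F}_n}
\newcommand{\nrm}[1]{\left\| #1 \right\|}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\cvl}{\xrightarrow[n\to\infty]{\mathcal{L}}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem*{notation}{Notation}

\begin{document}

\title{A short proof of the central limit theorem for the recursive conditional geometric median in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardot, C\'enac and Zitt proved that an averaged, kernel weighted stochastic gradient estimator of the conditional geometric median is asymptotically normal in any separable Hilbert space. We give a short, self-contained proof under the same hypotheses. The hyperbolic cosine of the error satisfies a one-step contraction inequality on the whole space, which yields the mean square rate with neither localization nor logarithmic loss. The averaged error is then a sum of independent bounded variables, up to remainders that are negligible in $L^1$. The only limit theorem needed is Lindeberg's on the real line. We also restore a density factor that is missing from the original expression of the limiting covariance.
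\end{abstract}

\section{Introduction}

When curves or high-dimensional vectors are recorded in large numbers, one needs location estimators that resist outliers and can be updated one observation at a time. A natural target is the geometric median of a Hilbert valued variable $Y$, that is, the minimizer of $z\mapsto\E[\nrm{Y-z}-\nrm{Y}]$. It exists, and it is unique unless $Y$ lives on a straight line (\cite{Kem87}). \cite{CCZ13} estimate it by a stochastic gradient algorithm, averaged as in \cite{PJ92}. To account for a real covariate, \cite{CCZ12} weight each step by a kernel. Their main result is a central limit theorem for the resulting estimator of the conditional median.

The difficulty is that the gradient is bounded, so the squared error does not contract at a uniform rate far from the median. \cite{CCZ12} first prove almost sure convergence with the Robbins--Siegmund lemma. They next expand the error along products of operators and obtain a rate on a sequence of good events, by an induction taken from \cite{CCZ13}. Finally they prove the Hilbert--Schmidt convergence of the square roots of random covariance operators and apply the martingale limit theorem of \cite{Jak88}.

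\medskip

We know of no other proof of that theorem, but the unconditional problem has since been studied in depth. Mean square rates without localization are obtained, along with bounds on higher moments, by \cite{CCG17}, \cite{GB19a} and recently \cite{GGRS26}. A general central limit theorem in Hilbert spaces is given by \cite{GB19b}. Closest to our approach, \cite{GP23} and \cite{ZHCX25} recover a contraction in $\R^d$ with Lyapunov functions that are polynomial near the minimizer and exponential at infinity. The former build theirs from a twice differentiable objective, and the latter define theirs piecewise. All these works deal with unbiased gradients, whereas a kernel weighted gradient is biased and its variance diverges.

\medskip

We use this idea with the function $\cosh\nrm{z-m}-1$, where $m$ is the conditional median. The hyperbolic cosine of a norm is the device used by \cite{Pin94} for exponential martingale inequalities. Here a single convexity inequality controls its increments in any dimension, and the bias and variance of the kernel enter as one small error term. This replaces the almost sure analysis, the operator products, the good events and the higher moments. We then freeze the noise at $m$, as is customary since \cite{PJ92}. The leading term becomes a sum of independent variables, so that random covariance operators and martingale limit theorems are not needed either. The contribution is this shorter route, and the origin of each ingredient is indicated where it is proved.

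\medskip

Section 2 describes the estimator and states the results. Section 3 computes the limit in a Gaussian model. Section 4 contains the proofs. Apart from the existence of the median, they rely only on textbook facts.

\section{Notations, hypotheses and main results}

Let $H$ be a separable real Hilbert space. We write $U(a)=a/\nrm{a}$ for $a\neq0$, $U(0)=0$, and $a\otimes a$ for the operator $t\mapsto\scal{a,t}a$. Let $(X,Y)$ take values in $\R\times H$. We denote by $p$ the density of $X$, and by $\mu_{x'}$ the law of $Y$ given $X=x'$, for $x'$ in the support of $p$. A point $x$ with $p(x)>0$ is fixed throughout. The conditional geometric median $m=m(x)$ is the minimizer of
\[
G(z)=p(x)\int\left(\nrm{y-z}-\nrm{y}\right)\mu_x(dy).
\]

Let $(X_n,Y_n)_{n\geq1}$ be independent copies of $(X,Y)$, and let $\gamma_n=c_\gamma n^{-\gamma}$ and $h_n=c_hn^{-h}$ with $c_\gamma,c_h>0$. The starting point $Z_1$ is any $H$-valued variable independent of $(X_n,Y_n)_{n\geq2}$. The algorithm and its average are
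\begin{equation}\label{algo}
Z_{n+1}=Z_n+\gamma_nW_{n+1}U(Y_{n+1}-Z_n),\qquad
W_{n+1}=\frac1{h_n}K\left(\frac{X_{n+1}-x}{h_n}\right),\qquad
\overline Z_n=\frac1n\sum_{k=1}^nZ_k .
\end{equation}

We keep the labels of \cite{CCZ12} for the hypotheses. Their \textbf{A3} is not a hypothesis of the central limit theorem.
\begin{itemize}
\item[\textbf{A1.}] No straight line carries $\mu_x$.
\item[\textbf{A2.}] The density $p$ is bounded and, for some $\beta>0$, $|p(x')-p(x'')|\leq C_2|x'-x''|^\beta$ on $\R^2$.
\item[\textbf{A4.}] For all $x',x''$ in the support of $p$, $\mathcal W_2(\mu_{x'},\mu_{x''})\leq C_4|x'-x''|^\beta$. Here $\mathcal W_2(\mu,\nu)^2$ is the infimum of $\E\nrm{Y'-Y''}^2$ over all pairs with $Y'\sim\mu$ and $Y''\sim\nu$.
\item[\textbf{A5.}] The kernel $K$ is nonnegative, bounded and compactly supported, and $\int K=1$.
\item[\textbf{A6.}] For all $z\in H$ and all $x'$ in the support of $p$, $\int\nrm{y-z}^{-2}\mu_{x'}(dy)\leq C_6$.
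\end{itemize}
Note that $\beta\leq1$, since otherwise \textbf{A2} would make $p$ constant on $\R$.

The first result is an a priori bound for the algorithm before averaging.

\begin{prop}\label{prop:rate}
Assume \textbf{A1}, \textbf{A2} and \textbf{A4}--\textbf{A6}. Let $0<h<\gamma<1$ and $\rho=\min(\gamma-h,2\beta h)$. If $Z_1$ is deterministic, there is a constant $C$ such that, for all $n\geq1$,
\[
\E\nrm{Z_n-m}^2\leq2\,\E\left[\cosh\nrm{Z_n-m}-1\right]\leq Cn^{-\rho}.
\]
\end{prop}

The second is the main theorem of \cite{CCZ12}, numbered 2.3 in the arXiv version.

\begin{thm}\label{thm:clt}
Assume \textbf{A1}, \textbf{A2} and \textbf{A4}--\textbf{A6}, and set $\sigma_n^2=\sum_{k=1}^n1/h_k$. If
\begin{equation}\label{cond}
\gamma<1,\qquad 2\gamma-h>1,\qquad h>\frac1{2\beta+1},
\end{equation}
then
\[
\frac n{\sigma_n}\left(\overline Z_n-m\right)\cvl\mathcal N\left(0,\Gamma^{-1}\Sigma\Gamma^{-1}\right)\quad\text{in }H,
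\]
where
\begin{align*}
\Sigma&=p(x)\left(\int K^2\right)\int U(y-m)\otimes U(y-m)\,\mu_x(dy),\\
\Gamma&=p(x)\int\frac{\mathbf I_H-U(y-m)\otimes U(y-m)}{\nrm{y-m}}\,\mu_x(dy),
\end{align*}
and $\Gamma$ has a bounded inverse.
\end{thm}

Since $\sigma_n^2\sim n/((1+h)h_n)$, the theorem also says that $\sqrt{nh_n}\,(\overline Z_n-m)$ converges in law to $\mathcal N(0,(1+h)^{-1}\Gamma^{-1}\Sigma\Gamma^{-1})$.

\begin{rem}\label{rem:factor}
The original statement displays $\Gamma$ without the factor $p(x)$. Its proof, however, uses $\Gamma$ as the Hessian of $G$ at $m$, which is the operator above. The factor is necessary: the covariance as printed must be divided by $p(x)^2$. Section 3 gives an independent check.
\end{rem}

\begin{rem}
The original statement also requires $\gamma+\beta h>1$. This follows from \eqref{cond}, which gives $\gamma>(1+h)/2$ and $\beta h>(1-h)/2$. Moreover, the average that we call $\overline Z_n$ is indexed there by $n+1$. This does not affect the limit, because $\sigma_{n+1}\sim\sigma_n$.
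\end{rem}

\section{An example}

Take $H=\R^d$ with $d\geq3$ and $Y=f(X)+\varepsilon$. Here $f$ is Lipschitz, $X$ has a bounded Lipschitz density, and $\varepsilon$ is standard Gaussian and independent of $X$. The hypotheses on $(X,Y)$ hold with $\beta=1$, and $m=f(x)$. With $\kappa_d=\E\nrm{\varepsilon}^{-1}$, rotation invariance gives
\[
\Gamma=p(x)\kappa_d\frac{d-1}d\,\mathbf I_H,\qquad
\Sigma=\frac{p(x)\int K^2}d\,\mathbf I_H,\qquad
\Gamma^{-1}\Sigma\Gamma^{-1}=\frac{\int K^2}{p(x)}\,\frac d{(d-1)^2\kappa_d^2}\,\mathbf I_H .
\]
The variance is inversely proportional to $p(x)$, as usual in kernel regression. A change of units confirms this. If $X$, $x$, $c_h$ and $c_\gamma$ are all multiplied by $a>0$, the iterates do not change, while $p(x)$ and $\sigma_n^2$ are divided by $a$. The limiting covariance must therefore be multiplied by $a$. Without the factor discussed in Remark~\ref{rem:factor}, the formula would divide it by $a$.

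\section{Proofs}

\begin{notation}
We set $T_n=Z_n-m$, $\Fn=\sigma((X_k,Y_k),\,k\leq n)$ and
\[
\Phi(z)=-p(x)\int U(y-z)\,\mu_x(dy),\qquad \Phi_n(z)=-\E\left[W_{n+1}U(Y_{n+1}-z)\right].
\]
The letter $C$ stands for a constant that may change from one occurrence to the next and never depends on $n$, $k$, $z$ or $t$.
\end{notation}

\subsection{Two geometric inequalities}

In the first lemma, (i) is the monotonicity of the gradient of the norm, and (ii) is a classical estimate (see \cite{DW64}).

\begin{lem}\label{lem:unit}
Let $a\neq0$ and $t\in H$. Put $u=U(a)$, $v=U(a-t)$ and $\delta=\nrm a-\nrm{a-t}$. Then
\[
\text{\rm(i)}\ \scal{t,v}\leq\delta\leq\scal{t,u},\qquad
\text{\rm(ii)}\ \nrm{u-v}\leq\frac{2\nrm t}{\nrm a},\qquad
\text{\rm(iii)}\ \nrm{u-v-\frac{t-\scal{t,u}u}{\nrm a}}\leq\frac{4\nrm t^2}{\nrm a^2}.
\]
\end{lem}

\begin{proof}
The inequalities $\scal{a,v}\leq\nrm a$ and $\scal{a-t,u}\leq\nrm{a-t}$ give (i). The identity $\nrm a(u-v)=t-\delta v$ gives (ii), since $|\delta|\leq\nrm t$. It also gives
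\[
\nrm a(u-v)-\left(t-\scal{t,u}u\right)=\left(\scal{t,u}-\delta\right)u+\delta(u-v).
\]
Each term on the right has norm at most $\nrm t\nrm{u-v}$, the first one by (i). Now (iii) follows from (ii).
\end{proof}

The second lemma is a pointwise form, in Hilbert spaces, of the inequality behind the exponential bounds of \cite{Pin94}.

\begin{lem}\label{lem:cosh}
For all $t,s\in H$,
\[
\cosh\nrm{t+s}\leq\left(\exp\nrm s-\nrm s\right)\cosh\nrm t+\scal{U(t),s}\sinh\nrm t .
\]
\end{lem}

\begin{proof}
Let $r=\nrm t$, $b=\nrm s$ and $c=\scal{U(t),U(s)}\in[-1,1]$, so that
\[
\nrm{t+s}^2=\tfrac{1+c}2(r+b)^2+\tfrac{1-c}2(r-b)^2 .
\]
The function $w\mapsto\cosh\sqrt w=\sum_kw^k/(2k)!$ is convex on $[0,\infty)$. Hence
\[
\cosh\nrm{t+s}\leq\tfrac{1+c}2\cosh(r+b)+\tfrac{1-c}2\cosh(r-b)=\cosh r\cosh b+c\sinh r\sinh b .
\]
The last term is at most $cb\sinh r+(\sinh b-b)\cosh r$, and $cb=\scal{U(t),s}$.
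\end{proof}

\subsection{First properties}

We first describe $\Phi$. Properties of this kind appear in \cite{CCZ13} and \cite{CCG17}. Here they are derived from Lemma~\ref{lem:unit}.

\begin{lem}\label{lem:phi}
The operator $\Gamma$ is bounded and has a bounded inverse. There is $\lambda>0$ such that, for all $t\in H$,
\begin{align}
\nrm{\Phi(m+t)-\Gamma t}&\leq C\nrm t^2,\label{taylor}\\
\scal{U(t),\Phi(m+t)}&\geq2\lambda\tanh\nrm t .\label{drift}
\end{align}
\end{lem}

\begin{proof}
By \textbf{A6}, $\mu_x$ has no atom and $\kappa=p(x)\int\nrm{y-m}^{-1}\mu_x(dy)$ is finite. We have $\Gamma=\kappa\mathbf I_H-B$, where $B$ is a nonnegative self-adjoint operator with trace $\kappa$. If $B$ vanished on a hyperplane $e^\perp$, then $\scal{w,y-m}$ would vanish $\mu_x$-almost surely for each $w\in e^\perp$. By separability, $\mu_x$ would be carried by the line $m+\R e$, against \textbf{A1}. So $B$ has rank at least two, and its largest eigenvalue is strictly smaller than its trace. Hence $\Gamma\geq\lambda_0\mathbf I_H$ for some $\lambda_0>0$.

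Take $a=y-m$ in Lemma~\ref{lem:unit} and integrate against $p(x)\mu_x(dy)$. Parts (iii) and (i) give
\[
\nrm{\Phi(m+t)-\Phi(m)-\Gamma t}\leq4p(x)C_6\nrm t^2,\qquad
\scal{t,\Phi(m+t)}\geq G(m+t)-G(m)\geq0 .
\]
In the second inequality take $t=-r\Phi(m)$, divide by $r$ and let $r\downarrow0$. This shows that $\Phi(m)=0$, and \eqref{taylor} follows.

For a unit vector $e$, let $\varphi(r)=\scal{e,\Phi(m+re)}$. By \eqref{taylor}, $\varphi(r)\geq\lambda_0r/2$ on an interval $[0,r_0]$, where $r_0\in(0,1]$ does not depend on $e$. Lemma~\ref{lem:unit}(i), with $a=y-m-re$ and $t$ a positive multiple of $e$, shows that $\varphi$ is nondecreasing. Therefore $\varphi(r)\geq\frac{\lambda_0}2\min(r,r_0)\geq\frac{\lambda_0r_0}2\tanh r$ for all $r\geq0$, which is \eqref{drift}.
\end{proof}

One estimate covers all the effects of the kernel. It is proved by the coupling argument of \cite{CCZ12}.

\begin{lem}\label{lem:kernel}
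Let $j\in\{1,2\}$, and let $f$ be a $2$-Lipschitz function from the closed unit ball of $H$ to $[-1,1]$. Uniformly in $f$ and $z$,
\[
\left|h_n^{j-1}\,\E\left[W_{n+1}^j\,f(U(Y_{n+1}-z))\right]-p(x)\left(\int K^j\right)\int f(U(y-z))\,\mu_x(dy)\right|\leq Ch_n^\beta .
\]
In particular, if $h>0$,
\begin{equation}\label{biasvar}
\nrm{\Phi_n(z)-\Phi(z)}\leq Ch_n^\beta,\qquad \E W_{n+1}^2\leq C/h_n .
\end{equation}
\end{lem}

\begin{proof}
Let $g(x')=\int f(U(y-z))\,\mu_{x'}(dy)$ on the support of $p$, and $g=0$ elsewhere. For any coupling $(Y',Y'')$ of $\mu_x$ and $\mu_{x'}$, Lemma~\ref{lem:unit}(ii), the Cauchy--Schwarz inequality and \textbf{A6} give
\[
|g(x)-g(x')|\leq4\,\E\frac{\nrm{Y'-Y''}}{\nrm{Y'-z}}\leq4\left(C_6\,\E\nrm{Y'-Y''}^2\right)^{1/2}.
\]
Since $|g|\leq1$, \textbf{A2} and \textbf{A4} yield $|(pg)(x')-(pg)(x)|\leq C|x'-x|^\beta$ for all real $x'$. The difference to be bounded equals $\int K^j(w)\left[(pg)(x+h_nw)-(pg)(x)\right]dw$, so \textbf{A5} gives the result. For \eqref{biasvar}, take $j=1$ and $f=\scal{e,\cdot}$ with $\nrm e=1$, then $j=2$ and $f=1$.
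\end{proof}

\subsection{Proof of Proposition \ref{prop:rate}}

Let $r_n=\nrm{T_n}$ and $V_n=\cosh r_n-1$, so that $r_n^2\leq2V_n$. The step $s=Z_{n+1}-Z_n$ satisfies $\nrm s\leq\gamma_nW_{n+1}\leq C$, because $h<\gamma$. Thus each $V_n$ is a bounded variable, and $\exp\nrm s-\nrm s\leq1+C\gamma_n^2W_{n+1}^2$. Since $\E[s\,|\,\Fn]=-\gamma_n\Phi_n(Z_n)$, Lemma~\ref{lem:cosh} and \eqref{biasvar} give
\[
\E[V_{n+1}|\Fn]\leq V_n-\gamma_n\scal{U(T_n),\Phi_n(Z_n)}\sinh r_n+C\frac{\gamma_n^2}{h_n}\cosh r_n .
\]
Put $\tau=\tanh r_n$. By \eqref{drift}, \eqref{biasvar} and Young's inequality,
\[
\scal{U(T_n),\Phi_n(Z_n)}\sinh r_n\geq\left(2\lambda\tau^2-Ch_n^\beta\tau\right)\cosh r_n\geq\left(\lambda\tau^2-Ch_n^{2\beta}\right)\cosh r_n .
\]
Now $\tau^2\cosh r_n=\cosh r_n-1/\cosh r_n\geq V_n$, and $\gamma_n/h_n+h_n^{2\beta}\leq Cn^{-\rho}$. Whatever the position of $Z_n$, we obtain
\begin{equation}\label{contraction}
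\E[V_{n+1}|\Fn]\leq(1-\lambda\gamma_n)V_n+C\gamma_nn^{-\rho}(1+V_n).
\end{equation}

We conclude as in the lemma of \cite{Chu54}. Let $w_n=n^\rho\,\E V_n$. We have $n^{-\rho}\to0$ and, since $\gamma<1$, $(1+1/n)^\rho=1+o(\gamma_n)$. By \eqref{contraction}, there is a constant $L$ such that, for all large $n$,
\[
w_{n+1}\leq\left(1-\tfrac{\lambda\gamma_n}2\right)w_n+\tfrac{\lambda\gamma_n}2L\leq\max(w_n,L).
\]
So $(w_n)$ is bounded. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

By conditioning on $Z_1$ and dominated convergence, we may assume that $Z_1$ is deterministic. Conditions \eqref{cond} imply $0<h<2\gamma-1<\gamma<1$ and $2\beta h>1-h>\gamma-h$. Proposition~\ref{prop:rate} therefore gives
\begin{equation}\label{rate}
\E\nrm{T_k}^2\leq Ck^{h-\gamma}.
\end{equation}

For $z\in H$, define the centered variable $\xi_{k+1}(z)=W_{k+1}U(Y_{k+1}-z)+\Phi_k(z)$. Then \eqref{algo} reads $(T_k-T_{k+1})/\gamma_k=\Phi_k(Z_k)-\xi_{k+1}(Z_k)$. Summing over $k$ gives
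\begin{equation}\label{dec}
n\Gamma\left(\overline Z_n-m\right)=S_n+A_n+R_n+M_n,
\end{equation}
where
\begin{align*}
S_n&=\sum_{k=1}^n\xi_{k+1}(m), & A_n&=\sum_{k=1}^n\frac{T_k-T_{k+1}}{\gamma_k},\\
R_n&=\sum_{k=1}^n\left(\Gamma T_k-\Phi_k(Z_k)\right), & M_n&=\sum_{k=1}^n\left(\xi_{k+1}(Z_k)-\xi_{k+1}(m)\right).
\end{align*}
Recall that $\sigma_n$ is of order $n^{(1+h)/2}$.

\paragraph{Step 1 --- The three remainders.}
Summation by parts gives
\[
A_n=\frac{T_1}{\gamma_1}-\frac{T_{n+1}}{\gamma_n}+\sum_{k=2}^n\left(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\right)T_k .
\]
Since $0\leq\gamma_k^{-1}-\gamma_{k-1}^{-1}\leq Ck^{\gamma-1}$, \eqref{rate} yields $\E\nrm{A_n}\leq Cn^{(\gamma+h)/2}$. This is $o(\sigma_n)$ because $\gamma<1$.

By \eqref{taylor}, \eqref{biasvar} and \eqref{rate}, and since $\beta h<1$,
\[
\E\nrm{R_n}\leq C\sum_{k=1}^n\left(k^{h-\gamma}+k^{-\beta h}\right)\leq C\left(n^{1+h-\gamma}+n^{1-\beta h}\right).
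\]
The first term is $o(\sigma_n)$ because $2\gamma-h>1$, and the second because $h(2\beta+1)>1$.

The $k$th term of $M_n$ is $W_{k+1}\left(U(Y_{k+1}-Z_k)-U(Y_{k+1}-m)\right)$ minus its conditional mean given $\mathcal F_k$. These terms are orthogonal in $L^2$, and centering can only reduce their second moments. We apply Lemma~\ref{lem:unit}(ii) and the independence of $T_k$ and $(X_{k+1},Y_{k+1})$, then \textbf{A6} conditionally on $X_{k+1}$, then \eqref{biasvar} and \eqref{rate}:
\[
\E\nrm{M_n}^2\leq4\sum_{k=1}^n\E\nrm{T_k}^2\,\E\frac{W_{k+1}^2}{\nrm{Y_{k+1}-m}^2}\leq C\sum_{k=1}^n\frac{k^{h-\gamma}}{h_k}\leq Cn^{1+2h-\gamma}.
\]
This is $o(\sigma_n^2)$ because $h<\gamma$. Hence $(A_n+R_n+M_n)/\sigma_n\to0$ in $L^1$.

\paragraph{Step 2 --- The independent sum.}
The terms of $S_n$ are independent and centered. For an orthogonal projection $P$, apply Lemma~\ref{lem:kernel} with $j=2$ and $f(u)=\nrm{Pu}^2$. Since $\Phi_k(m)$ is bounded,
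\[
h_k\,\E\nrm{P\xi_{k+1}(m)}^2=h_k\,\E\left[W_{k+1}^2\nrm{PU(Y_{k+1}-m)}^2\right]-h_k\nrm{P\Phi_k(m)}^2\xrightarrow[k\to\infty]{}\Tr(P\Sigma).
\]
Averaging with the weights $1/h_k$, we get
\begin{equation}\label{trace}
\sigma_n^{-2}\,\E\nrm{PS_n}^2\xrightarrow[n\to\infty]{}\Tr(P\Sigma).
\end{equation}
Moreover, every term of $S_n$ has norm at most $C/h_n$, which is $o(\sigma_n)$ because $h<1$. Lindeberg's condition thus holds trivially. Taking $P$ of rank one in \eqref{trace}, we see that $\scal{e,S_n}/\sigma_n$ converges in law to $\mathcal N(0,\scal{e,\Sigma e})$ for every $e\in H$.

The operator $\Sigma$ has finite trace $p(x)\int K^2$, so there is an $H$-valued variable $N$ with law $\mathcal N(0,\Sigma)$. Let $P_d$ be finite rank orthogonal projections increasing to $\mathbf I_H$. By the Cram\'er--Wold device, $P_dS_n/\sigma_n$ converges in law to $P_dN$. For a bounded $1$-Lipschitz function $F$ on $H$, \eqref{trace} with $P=\mathbf I_H-P_d$ then gives
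\[
\limsup_{n\to\infty}\left|\E F(S_n/\sigma_n)-\E F(N)\right|\leq2\left(\Tr\left((\mathbf I_H-P_d)\Sigma\right)\right)^{1/2}.
\]
The right-hand side tends to $0$ as $d\to\infty$, so $S_n/\sigma_n$ converges in law to $N$.

\medskip

By \eqref{dec} and Step 1, $n\Gamma(\overline Z_n-m)/\sigma_n$ has the same limit. Applying the bounded operator $\Gamma^{-1}$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem[Cardot et~al.(2012)]{CCZ12}
Cardot, H., C\'enac, P. and Zitt, P.-A. (2012). Recursive estimation of the conditional geometric median in Hilbert spaces. \emph{Electron. J. Stat.}, 6:2535--2562. We refer to the version arXiv:1204.3213.

\bibitem[Cardot et~al.(2013)]{CCZ13}
Cardot, H., C\'enac, P. and Zitt, P.-A. (2013). Efficient and fast estimation of the geometric median in Hilbert spaces with an averaged stochastic gradient algorithm. \emph{Bernoulli}, 19:18--43.

\bibitem[Cardot et~al.(2017)]{CCG17}
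Cardot, H., C\'enac, P. and Godichon-Baggioni, A. (2017). Online estimation of the geometric median in Hilbert spaces: nonasymptotic confidence balls. \emph{Ann. Statist.}, 45:591--614.

\bibitem[Chung(1954)]{Chu54}
Chung, K.~L. (1954). On a stochastic approximation method. \emph{Ann. Math. Statist.}, 25:463--483.

\bibitem[Dunkl and Williams(1964)]{DW64}
Dunkl, C.~F. and Williams, K.~S. (1964). A simple norm inequality. \emph{Amer. Math. Monthly}, 71:53--54.

\bibitem[Gadat and Panloup(2023)]{GP23}
Gadat, S. and Panloup, F. (2023). Optimal non-asymptotic analysis of the Ruppert--Polyak averaging stochastic algorithm. \emph{Stochastic Process. Appl.}, 156:312--348. arXiv:1709.03342.

\bibitem[Godichon-Baggioni(2019a)]{GB19a}
Godichon-Baggioni, A. (2019a). $L^p$ and almost sure rates of convergence of averaged stochastic gradient algorithms: locally strongly convex objective. \emph{ESAIM Probab. Stat.}, 23:841--873. arXiv:1609.05479.

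\bibitem[Godichon-Baggioni(2019b)]{GB19b}
Godichon-Baggioni, A. (2019b). Online estimation of the asymptotic variance for averaged stochastic gradient algorithms. \emph{J. Statist. Plann. Inference}, 203:1--19. arXiv:1702.00931.

\bibitem[Guillot et~al.(2026)]{GGRS26}
Guillot, P., Godichon-Baggioni, A., Robin, S. and Sansonnet, L. (2026). Geometric median and missing data. arXiv:2612.26202.

\bibitem[Jakubowski(1988)]{Jak88}
Jakubowski, A. (1988). Tightness criteria for random measures with application to the principle of conditioning in Hilbert spaces. \emph{Probab. Math. Statist.}, 9:95--114.

\bibitem[Kemperman(1987)]{Kem87}
Kemperman, J.~H.~B. (1987). The median of a finite measure on a Banach space. In \emph{Statistical Data Analysis Based on the $L_1$-Norm and Related Methods}, pages 217--230. North-Holland.

\bibitem[Pinelis(1994)]{Pin94}
Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22:1679--1706.

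\bibitem[Polyak and Juditsky(1992)]{PJ92}
Polyak, B.~T. and Juditsky, A.~B. (1992). Acceleration of stochastic approximation by averaging. \emph{SIAM J. Control Optim.}, 30:838--855.

\bibitem[Zhang et~al.(2025)]{ZHCX25}
Zhang, Y., Huo, D., Chen, Y. and Xie, Q. (2025). A piecewise Lyapunov analysis of sub-quadratic SGD: applications to robust and quantile regression. arXiv:2504.08178.

\end{thebibliography}

\end{document}
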